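\documentclass[aps,pre,onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Sharp onset of fractal spike intervals for two neurons with unreliable synapses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In simulations, two integrate-and-fire neurons which inhibit each other through stochastic on-off synapses produce a multifractal distribution of spike intervals. It has been open whether the entropy and correlation dimensions reach the value one at a positive coupling. We prove that they do. For any finite $\beta$ and every sufficiently weak coupling, the distribution consists of a single point mass and a density in $L^\beta$, whose R\'enyi dimensions of order up to $\beta$ are exactly one. No coupling has to be excluded on arithmetic grounds.
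\end{abstract}

\pacs{05.45.Df, 87.19.La, 05.45.Xt}

\maketitle

A spike which arrives at a synapse often has no effect on the target cell \cite{allen}. These failures are a source of noise which a neural network generates by itself, and they leave their mark on the statistics of the intervals between spikes.

Kestler and Kinzel \cite{kk} studied the smallest network in which this happens, two pulse-coupled oscillators \cite{mirollo} with Bernoulli synapses. They reduced the dynamics to an iterated function system (IFS) and found numerically that the interval distribution is multifractal. As the coupling $J$ is lowered, the entropy and correlation dimensions $D(1)$ and $D(2)$ rise towards one. They left open whether this value is reached at some $J>0$, in a sharp transition, or only in the limit $J\to0$.

At weak coupling the maps of the IFS overlap heavily, and overlapping systems can be singular at special parameters which a simulation would miss \cite{erdos}. For invertible M\"obius maps there are criteria for full dimension \cite{hs} and for absolute continuity \cite{bourgain,kittle}, and a description of the higher R\'enyi dimensions \cite{usuki}. Recently Paik and Shmalo \cite{ps} announced an $L^1$ density up to the optimal entropy threshold. These results assume algebraic parameters or exponential separation of the composed maps. Ref.~\cite{ps} lists the removal of this hypothesis, and regularity beyond $L^1$, as open problems. For affine maps, separation has now been removed from the formula for $D(1)$ \cite{openai,overlaps}. None of this covers the two neurons. Their maps are not affine, and they are not invertible either, because one neuron can overtake the other.

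In this paper we show that the transition is sharp. For \emph{every} sufficiently small $J$ we obtain a density in $L^\beta$, with $\beta$ as large as we like. The proof builds on several known ideas. The use of $L^1$ estimates at single scales is due to Kittle \cite{kittle}. Obtaining them from a cluster of nearly equal maps and a random dilation, with repeated attempts to find the cluster, is the scheme of Ref.~\cite{ps}. Our dilation estimate follows Dolgopyat \cite{dolgopyat}, and the count of distinct maps follows Breuillard \cite{breuillard}. The passage to $L^\beta$ is a stopping argument of Gehring type \cite{gehring}; for $L^p$ densities of affine systems see Ref.~\cite{lp}. The new parts are a search for clusters which needs no separation, the control of overtaking, and an induction over scales which is uniform in $J$.

Between spikes each membrane potential obeys
\be
dV/dt=1-V .
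\ee
At the threshold $\theta\in(0,1)$ a neuron fires and is reset to zero. With probability $p\in(0,1)$, independently for each spike, it lowers the potential of its partner by $J$. The free period is $T=-\ln(1-\theta)$, and as in Ref.~\cite{kk} we take $J<\theta/(2-\theta)$. Put
\be
L=T/2,\qquad b=e^L,\qquad j=bJ,\qquad \Omega=[-L,L].
\ee
Just before a spike we describe the pair by $s=L+\ln(1-V)\in\Omega$, where $V$ belongs to the silent neuron. A transmitted spike moves $s$ to $h(s)=\ln(e^s+j)$. If $h(s)>L$, the potential has become negative and the same neuron fires again. The next interval $\Delta$ and the next state $s'$ are therefore
\be\label{model}
(\Delta,s')=\begin{cases}(L+s,\ -s)&\text{with probability }1-p,\\ (L+\min\{h(s),L\},\ -F(s))&\text{with probability }p,\end{cases}
\ee
where $F(s)=L-|L-h(s)|$. The function $F$ has a fold at $z=\ln(b-j)$, and we say that a step \emph{folds} if $s>z$. Summing over the failures which follow a transmission, one sees that the stationary distribution $\nu$ of $s$ is the invariant measure of two contractions,
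\be
g_\pm=\pm F\quad\text{with probabilities}\quad \pi_+=\frac{1-p}{2-p},\quad \pi_-=\frac1{2-p}.
\ee

Overtaking puts a point mass at $\Delta=T$, of weight $p\,\nu(s>z)$. Any point mass trivially dominates the higher moments of a histogram, so we set it apart and normalize the rest. If $p_i$ are the weights of boxes of size $\varepsilon$, the R\'enyi dimensions of this remainder are
\be
D(\beta)=\lim_{\varepsilon\to0}\frac{\ln\sum_i p_i^\beta}{(\beta-1)\ln\varepsilon},
\ee
with the usual entropy limit at $\beta=1$.

Our main result is the following. \emph{Let $0<\theta,p<1$ and $2\le\beta<\infty$. There is $J_0>0$ such that, for every $0<J<J_0$, the measure $\nu$ has a density with $L^\beta$ norm at most $2/j$. The interval distribution then consists of a point mass of weight at most $e^{-c/J}$ and a density in $L^\beta$, and}
\be\label{main}
D(\beta')=1\qquad\text{\emph{for all} }0\le\beta'\le\beta .
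\ee
The second sentence follows from the first and from step (i) below. Indeed, by Eq.~(\ref{model}) the remainder is a sum of two bi-Lipschitz images of parts of $\nu$. H\"older's inequality gives $\sum p_i^\beta\le C\varepsilon^{\beta-1}$, while the quotient defining $D$ is monotone in its order and $D(0)\le1$.

At stronger coupling Eq.~(\ref{main}) fails. Let $H=-\sum\pi_\pm\ln\pi_\pm$ and $\chi=\int\ln(1+je^{-s})\,d\nu$. By the ergodic theorem, all but a vanishing part of $\nu$ is covered by $e^{n(H+o(1))}$ intervals of length $e^{-n(\chi+o(1))}$. Hence $D(1)\le H/\chi$. Above the gap-opening point $J_*=\sqrt{1-\theta}-(1-\theta)$ of Ref.~\cite{kk} one has $F\ge0$ on $\Omega$, so the mean of $s$ is not positive. Jensen's inequality gives $\chi\ge\ln(1+j)$, and
\be\label{upper}
D(2)\le D(1)\le H/\ln(1+j)\qquad(J\ge J_*).
\ee
For the parameters $\theta=0.95$, $p=1/2$ of Ref.~\cite{kk}, the right side is below one for $J\ge0.2$. Thus $D(1)$ and $D(2)$ are constant on an interval of couplings, and each leaves the value one at a positive critical coupling.

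We now prove the main result. The constants $c,C>0$ depend only on $\theta$, $p$ and the exponents which are being kept fixed. We write $x\asymp y$ for $cy\le x\le Cy$. Throughout, $j$ is below a threshold of the same kind, and $o(1)$ refers to $j\to0$.

For a word $w=\sigma_1\dots\sigma_n$ of signs let $g_w=g_{\sigma_1}\circ\dots\circ g_{\sigma_n}$. Random words have independent letters with probabilities $\pi_\pm$, and an infinite one defines a point $X=\lim g_{\sigma_1\dots\sigma_n}(0)$ with law $\nu$. The function $\ell_w(s)=-\ln|g_w'(s)|$ is the sum of $\ln(1+je^{-s'})$ over the points $s'$ at which the steps are applied, so it is continuous in spite of the fold. Since $(\ln h')'=1-h'$, the chain rule bounds $\kappa_w=\ell_w'$ by a telescoping sum, and $|\kappa_w|\le1$ on the whole line. With $\ell(w)=\min_\Omega\ell_w$ it follows that
\be
\ell(w)\asymp jn,\qquad 0\le\ell(ww')-\ell(w)-\ell(w')\le2L .
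\ee
A word \emph{stopped at $t$} is obtained by appending random letters until $\ell\ge t$. It has $\ell=t+O(1)$.

A \emph{kink} of $w$ is a point whose orbit is at $z$ when a step is applied. The kinks divide $\Omega$ into $N(w)$ intervals, and $N(ww')\le N(w)N(w')$. On each interval $g_w$ coincides with a \emph{branch}
\be
\psi_M(s)=\ln\frac{M_{11}e^s+M_{12}}{M_{21}e^s+M_{22}} .
\ee
The matrix $M$ has one factor $A$, $RA$, $\Phi A$ or $R\Phi A$ for each step, where
\be
A=\begin{pmatrix}1&j\\0&1\end{pmatrix},\qquad R=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \Phi=\begin{pmatrix}0&b\\1/b&0\end{pmatrix}.
\ee
Here $R$ stands for a minus sign and $\Phi$ for a step which folds. Derivatives at a kink are those of the branch which this rule selects. The entries of $M$ are nonnegative and $\det M=\pm1$. With $a_i=M_{i1}e^s/(M_{i1}e^s+M_{i2})\in[0,1]$, a branch has
\be\label{kappa}
\kappa=a_1+a_2-1,\qquad \kappa'=a_1(1-a_1)+a_2(1-a_2).
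\ee

Let $\mu_k$ be the convolution of a measure $\mu$ with the tent function $e^k(1-e^k|y|)_+$. Then $\|\mu_{k'}\|_\gamma\le C\|\mu_k\|_\gamma$ for $k'\le k+1$ and $\gamma\ge1$. A change of variables between consecutive kinks gives
\be\label{change}
\|(g_w\nu)_{k+\ell(w)}\|_\gamma\le CN(w)\,e^{(1-1/\gamma)\ell(w)}\|\nu_k\|_\gamma .
\ee
It suffices to prove
\be\label{ind}
\|\nu_K\|_\beta\le2/j
\ee
for all integers $K\ge0$. This is clear for $K=0$. We fix $K\ge1$ and assume it for all smaller indices. No constant will depend on $K$. By the Cauchy--Schwarz inequality, for intervals $I$,
\be\label{frost}
\|\nu_k\|_2\le C/j\quad(k<K),\qquad \nu(I)\le Cj^{-1}\max\{|I|,e^{-K}\}^{1/2}.
\ee
There are eight steps. Step (ii) treats the coarse scales, steps (iii)--(vii) show that little changes from one fine scale to the next, and step (viii) closes the induction.

(i) Orbits rarely come near the fold. Let $U(s)=\exp[\epsilon(s^2/j+s/\pi_-)]$ with a small constant $\epsilon$, and let $s_1=\sigma F(s)$. Since $F^2\le h^2$ and $F=s+O(j)$,
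\be
\ln U(s_1)-\ln U(s)\le\epsilon\,[\,2se^{-s}+(\sigma-1)s/\pi_-]+Cj .
\ee
The bracket is $O(|s|)$ and has mean $2s(e^{-s}-1)\le-cs^2$. Hence $\E U(s_1)\le e^{-cs^2+Cj}U(s)$. Distinguishing $s^2\le Cj$ from $s^2>Cj$ gives
\be\label{lyap}
\E U(s_1)\le(1-j)U(s)+Cj .
\ee
So $\int U\,d\nu\le C$, which bounds the point mass. Distinguishing $|s|\le L/2$ from $|s|>L/2$ gives $\E U(s_1)\le e^{-c}U(s)+Ce^{\epsilon L^2/4j}$. By iteration and Markov's inequality, after $n$ steps from any starting point
\be\label{edge}
\Prob(|s_n|\ge L-3j)\le C(e^{-cn}+e^{-c/j}).
\ee
Note that $z\ge L-2j$.

(ii) On coarse scales $\nu$ has an almost bounded density. With $k_0=j^{-1/4}$, we claim that $\nu=\nu'+\nu''$, where
\be\label{coarse}
\nu''(\Omega)\le\exp(-j^{-1/11}),\qquad \nu'(I)\le Cj^{-1/2}|I|\quad\text{for }|I|\ge e^{-k_0}.
\ee
Let $r=\pi_-/\pi_+$, and let $\rho(s)\propto\exp[-rs^2/j-(r-1)s]$ be a probability density on $\Omega$. Expand $h^{-1}(y)=\ln(e^y-j)$ for $|y|\le j^{0.45}$. One finds that a step without fold multiplies $\rho(y)$ by
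\be
e^{-2ry^2}(\pi_+e^{2ry}+\pi_-e^{-2y})+O(j^{1.35})=1+O(j^{1.35}).
\ee
The linear and quadratic terms cancel because $r\pi_+=\pi_-$ and $r^2\pi_++\pi_-=r$.

Now start one orbit with density $\rho$ and another with law $\nu$, and drive both with the same $n=\lceil j^{-1.3}\rceil$ letters. Their final distance is below $e^{-k_0}$. By Eq.~(\ref{lyap}), the first orbit leaves $|s|\le j^{0.45}$ with probability at most $Cn\exp(-\epsilon j^{-0.1})$. The paths which stay end with density at most $(1+Cj^{1.35})^n\rho\le Cj^{-1/2}$. Splitting the law of the second orbit according to these two events gives Eq.~(\ref{coarse}).

(iii) Kinks are few. For every fixed $\gamma$, a random word of length at most $K/j^2$ has
\be\label{laps}
\E N(w)^\gamma\le1/j .
\ee
We first show that for each $\delta>0$ there is an $m$ such that all words of length $m$ have $N\le e^{\delta m}$ once $j$ is small. Fix an integer $q>1/\delta$. The images of $z$ under branches of at most $q$ steps are finitely many analytic functions of $j$. So there is an $n$ such that each of them either equals $z$ identically or differs from it by at least $cj^{n-1}$.

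It follows that $q$ steps create at most one kink in an interval of length $O(j^n)$. To see this, let $y_1$ be the first point of the interval to hit $z$, and suppose that $y_2\ne y_1$ is the next one. When $y_2$ hits $z$, the image of $y_1$ is within $O(j^n)$ of $z$, hence equal to $z$. This is impossible, since the map is still injective between $y_1$ and $y_2$. Thus $m$ steps cut such an interval into at most $2^{\lceil m/q\rceil}$ pieces.

For fixed $m$, the orbit from a kink to $z$ stays within $O(j)$ of $\pm L$. On $e^{|s|}$ each of its steps acts as $A$, $\Phi A$ or $RAR$. Since $\Phi^2=1$ and $A\equiv RAR\equiv1$ modulo $j$, these matrices generate a virtually nilpotent group modulo $j^n$. Such a group has polynomial growth \cite{wolf}. The kinks therefore lie in at most $Cm^d$ intervals of length $O(j^n)$, with $C,d$ independent of $m$. So $N\le Cm^d2^{m/q}\le e^{\delta m}$ for large $m$. By submultiplicativity, any word has $N(w)\le C_\delta e^{\delta|w|}$.

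Let $\Omega_t$ be the image of $\Omega$ after $t$ steps, counted in the order in which they act. New kinks arise only at \emph{contacts}, that is, when $z\in\Omega_t$. Given the first $t_0$ steps, a contact at time $t_0+d$ has probability at most
\be
P_d=Cj^{-1}\min\bigl\{e^{-cd}+e^{-c/j},\ e^{-cjd}+e^{-K/2}\bigr\}.
\ee
The first bound is Eq.~(\ref{edge}) applied to a grid of spacing $j$. The second follows from Eq.~(\ref{frost}), because the image of $\Omega$ under $d$ fresh letters has length at most $Ce^{-cjd}$ and contains a point with law $\nu$. Taking the geometric mean of the two bounds shows that the sum of $P_d$ over $1/j\le d\le K/j^2$ is at most $e^{-c/j}$.

Cut time into windows of length $\lceil1/j\rceil$, numbered from zero. Let $t_*$ be the last contact in the first two windows, and let $I_i$ indicate a contact in window $i$. Then
\be
N(w)\le C_\delta\, e^{\delta t_*}\prod_{i\ge2}(1+e^{2\delta/j}I_i).
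\ee
For small $\delta$ we have $\E e^{3\gamma\delta t_*}\le1+\sum_{t\le3/j}e^{3\gamma\delta t}P_t\le C/j$. Expand the product of $1+e^{7\gamma\delta/j}I_i$ over even $i$, and condition successively on the earlier windows. Its mean is at most $\sum_{l\ge0}(e^{7\gamma\delta/j}e^{-c/j})^l\le2$. The same holds for odd $i$. H\"older's inequality with three factors gives Eq.~(\ref{laps}).

(iv) The contraction factor of a long word is random on very fine scales. Let $1\le W\le K/200$. We claim that there is a length $n\le CWj^{-1}\ln(1/j)$ such that a random word $w$ of this length obeys
\be\label{dil}
\Prob(\ell_{ow}(s)\in I)\le e^{C\ln^2j}\,|I|
\ee
for every word $o$, every $s\in\Omega$ and every interval $I$ of length $e^{-20W}$.

We begin with $\kappa$. Take blocks of length $\lceil Cj^{-1}\ln(1/j)\rceil$, long enough that $|g'|\le j^3$ for each block. They also have $|g'|\ge j^{C_1}$. Pair each block with the one in which the signs of steps $t$ and $t+1$ are reversed, where $t=\lceil1/j\rceil$. The probabilities within a pair differ by a bounded factor. By Eq.~(\ref{edge}), with probability $1-o(1)$ neither orbit of $s$ folds after step $t$. The two branches are then $f\circ h\circ g$ and $f\circ\bar h\circ g$, with $\bar h(s)=-h(-s)$, a common branch $f$, and $|g'|\ge c$. At the point $s'=g(s)$, Eq.~(\ref{kappa}) for $f$ gives
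\be
\kappa_{f\circ\bar h}-\kappa_{f\circ h}=je^{-s'}(a_1^2+a_2^2)+je^{s'}[(1-a_1)^2+(1-a_2)^2]+O(j^2)\ge cj .
\ee
So for any $y$ at most one member of the pair has $|\kappa(s)-y|\le j^2$, and this event has probability at most $1-c$.

Next apply the chain rule $\kappa_{ww'}(s)=\kappa_{w'}(s)+g_{w'}'(s)\,\kappa_w(g_{w'}s)$. After $i$ blocks have acted, the derivative has modulus at least $j^{C_1i}$. As long as $\delta\le j^{3+C_1i}$, the event $|\kappa_w(s)-y|\le\delta$ forces the $\kappa$ of the next block to lie within $2j^3$ of a value fixed by the earlier blocks. Each such block costs a factor $1-c$. Hence, for words of length at least $Cj^{-1}\ln(1/\delta)$,
\be\label{curv}
\Prob(|\kappa_w(s)-y|\le\delta)\le C\delta^\alpha,\qquad \alpha=c/\ln(1/j).
\ee

Now let $w$ have length $\lceil CW/j\rceil$, so large that $\ell(w)\ge100W$ and Eq.~(\ref{curv}) holds down to $\delta=e^{-20W}$. For $1\le|\tau|\le e^{20W}$ define
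\be
\mathcal Lf(s)=\E\bigl[e^{\ii\tau\ell_w(s)}f(g_ws)\bigr].
\ee
The characteristic function of $\ell_{ow_1\dots w_B}(s)$ is $\mathcal L^Be^{\ii\tau\ell_o}$. Every iterate $f$ is bounded by one and $|\tau|$-Lipschitz. So $\mathcal Lf$ agrees up to $O(e^{-80W})$ with $\bar f(s)=\E[f(g_w0)e^{\ii\tau\ell_w(s)}]$. Moreover, $g_ws$ lies within $Ce^{-100W}$ of a point with law $\nu$. Replacing $\nu$ by $\nu_{\lceil100W\rceil}$ and using Eq.~(\ref{frost}), we get
\be
\|\mathcal L^2f\|_\infty\le Cj^{-1}\bigl(\|\bar f\|_{L^2(\Omega)}+e^{-40W}\bigr),\qquad
\|\bar f\|_{L^2(\Omega)}^2\le\|f\|_\infty^2\,\E\Bigl|\int_\Omega e^{\ii\tau(\ell_w-\ell_{\tilde w})}ds\Bigr|,
\ee
where $\tilde w$ is an independent copy of $w$.

Divide $\Omega$ into intervals of length $\asymp|\tau|^{-2/3}$. By Eq.~(\ref{laps}), those containing a kink have mean total length at most $Cj^{-1}|\tau|^{-2/3}$. On the others the phase is linear up to $O(|\tau|^{-1/3})$, by Eq.~(\ref{kappa}). The average of the integrand over such an interval is $O(|\tau|^{-1/6})$, unless $|\kappa_w-\kappa_{\tilde w}|\le|\tau|^{-1/6}$ at its midpoint. With Eq.~(\ref{curv}) this yields
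\be
\|\mathcal L^2f\|_\infty\le Cj^{-2}|\tau|^{-\alpha/12}\|f\|_\infty+Cj^{-1}e^{-40W}.
\ee
For $|\tau|\ge e^{C\ln^2j}$ the coefficient is at most $|\tau|^{-\alpha/24}$. After $B=2\lceil48/\alpha\rceil$ iterations, the characteristic function is at most $\tau^{-2}+CBj^{-1}e^{-40W}$. Esseen's inequality \cite{esseen} bounds the probability of an interval $I$ by $C|I|$ times the integral of the modulus of the characteristic function over $|\tau|\le1/|I|$. This gives Eq.~(\ref{dil}).

(v) There are many distinct branches, whatever the arithmetic of $j$ and $b$. Let $m\ge j^{-1/80}$ and fix a starting point. For a random word $u$ of length $m$, let $M_u$ be the matrix of its branch at this point. Say that $u$ has \emph{few folds} if at most $\delta_0m$ of its steps fold. By Eq.~(\ref{edge}) this has probability $1-o(1)$. We claim that for suitable constants $\delta_0,c_0>0$,
\be\label{many}
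\mu(Q):=\Prob(u\text{ has few folds and }M_u\in Q)\le e^{-c_0m}
\ee
for every cube $Q\subset\mathbb R^4$ of side at most $e^{-m^5}$.

We use two known theorems. The first is the arithmetic Nullstellensatz \cite{kps}. Suppose that $f_1,\dots,f_l\in\mathbb Z[x_1,x_2,x_3]$ have degree at most $d$, coefficients at most $e^{\mathsf h}$, and no common complex zero. Then $\sum f_i\tilde f_i$ is a nonzero integer for some integer polynomials $\tilde f_i$ of degree at most $12d^3$, with coefficients at most $\exp[Cd^3(\mathsf h+\ln l+d)]$. The second is Breuillard's uniform spectral gap \cite{breuillard}. Suppose that a finite subset of a countable group $\Gamma\subset GL_2(\mathbb C)$ generates a subgroup which is not virtually solvable. Then every unit vector of $\ell^2(\Gamma)$ is moved by at least an absolute constant by some element of this subset.

Regard the matrices in $Q$ as formal products in the variables $j,b$. The differences of their entries, multiplied by $b^m$, are at most $e^{Cm}$ integer polynomials of degree at most $3m$, with coefficients at most $2^{m+1}$. Add the polynomial $1-yjb$. If there were no common zero, the Nullstellensatz evaluated at $(j,b,1/jb)$ would give $1\le e^{Cm^4-m^5}$, since $\ln(1/j)\le m$. So all these products coincide at some complex point $(j_0,b_0)$ with $j_0b_0\ne0$.

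Let $A,R,\Phi$, evaluated at this point, act on $\ell^2$ of the group they generate. Prescribe the steps which fold. The probability that the formal product takes a given value is then at most the norm of a product of $m$ operators of norm at most one. These are $\Pi=(\pi_++\pi_-R)A$ or $(\pi_++\pi_-R)\Phi A$.

We have $\|\Pi^{61}\|\le1-c$. Indeed, if a unit vector loses at most $\epsilon'$ of its norm under $\Pi^{61}$, it is moved only by $O(\sqrt{\epsilon'})$ by each of $A^{-i}RA^i$, $1\le i\le61$. By Breuillard's theorem it remains to check that these do not generate a virtually solvable group. Such a subgroup of $PGL_2(\mathbb C)$ either has at most 60 elements or preserves a set $E$ of one or two points. Our 61 maps are distinct. If they preserved $E$, each set $E+ij_0$ would be invariant under $x\mapsto1/x$. If $\infty\in E$, all these sets would contain $0$, which is impossible. Otherwise the product of the elements of $E+ij_0$ would be $\pm1$, which allows at most four values of $i$.

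A pattern with few folds leaves at least $\lfloor m/61\rfloor-\delta_0m$ disjoint runs of 61 steps without a fold. The number of such patterns grows at an exponential rate which vanishes as $\delta_0\to0$. Summing over them proves Eq.~(\ref{many}).

(vi) The next two steps show that, for every fixed $\gamma$,
\be\label{l1}
\|\nu_k-\nu_{k-1}\|_1\le k^{-\gamma}\qquad(k_0<k\le K).
\ee
Call a quantity \emph{negligible} if it is at most $\exp(-k^c)$. Since $1/j\le k^4$, factors such as $k^C$ or $e^{C\ln^2j}$ do not affect this property. Put
\be
\eta=1/\ln^2j,\qquad S_i=(1+\eta)^i,\qquad W_i=S_{i+1}-S_i=\eta S_i ,
\ee
and let $m$ range over the powers of two in $[k^{1/20},k^{1/10}]$.

A \emph{trial} of size $m$ is a random word $uv$, where $u$ has length $m$ and $v$ has length $\lceil\eta^2m/j\rceil$. It has $\ell(uv)\le C\eta^2m$. Fix $v$, and use the starting point $g_v(0)$ in step (v). At this point the numerator and denominator in $\psi_{M_u}$ have product $e^{s+\ell_u(s)}$ and a quotient in $[1/b,b]$. So both are $\asymp e^{\ell(u)/2}$ throughout $\Omega$, and the entries of $M_u$ are at most $Ce^{Cjm}$.

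If two such matrices $M,\tilde M$ have distance $d\le e^{-cm}$ in the maximum norm, then on $\Omega$
\begin{align}
|\psi_M-\psi_{\tilde M}|+|\psi_M'-\psi_{\tilde M}'|&\le Cd,\label{close}\\
|\psi_M-\psi_{\tilde M}|&\ge cd\,\delta^2e^{-Cjm}\quad\text{outside two intervals of length }\delta<1.\label{far}
\end{align}
The first bound holds because numerators and denominators are bounded below. For the second, note that $Z=M^{-1}\tilde M$ is close to the identity and has determinant one. Up to a sign, the numerator of $e^{\psi_M}-e^{\psi_{\tilde M}}$ is $Z_{21}x^2+(Z_{22}-Z_{11})x-Z_{12}$ with $x=e^s$. Its largest coefficient is at least $c\|Z-1\|\ge cde^{-Cjm}$.

Cover $\mathbb R^4$ by grids of cubes with sides $e^{-S_i}$, and let $Q_i(u)$ be the cube containing $M_u$. Let $i_1$ and $i_2$ be the first indices with $S_i\ge c_0m/16$ and $S_i\ge m^5$, respectively. At most $C\exp(4S_{i_1}+Cjm)$ cubes of grid $i_1$ are occupied. So with probability $1-o(1)$ the word $u$ has few folds and $\mu(Q_{i_1}(u))\ge e^{-c_0m/2}$. In view of Eq.~(\ref{many}) and $i_2-i_1\le C\ln^3m$, some $i\in[i_1,i_2)$ then has
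\be\label{drop}
\mu(Q_{i+1}(u))\le e^{-2\sqrt m}\mu(Q_i(u)).
\ee

For each $i\in[i_1,i_2)$ and each cube $Q$ of grid $i$, collect the words with few folds, $M_u\in Q$ and property (\ref{drop}). Call this set a \emph{cluster of level $i$} if its probability is at least $e^{-\sqrt m}\mu(Q)$. The other sets have total probability $o(1)$. Two independent members of a cluster have matrices at distance $d\le e^{-S_i}$, and by Eq.~(\ref{drop})
\be\label{coll}
\Prob(d<e^{-S_i-W_i})\le Ce^{-\sqrt m}.
\ee
Let $a(m,i)$ be the probability, averaged over $v$, that $u$ belongs to a cluster of level $i$. We have shown that $\sum_ia(m,i)\ge1/2$. Also $a(m,i)=0$ unless $cm\le S_i\le m^5$.

Without a separation hypothesis we do not know at which levels the clusters occur, so we try all of them. For each level with some $a(m,i)>0$, let $m_i$ maximize $a(m,i)/m$. The sizes $m$ are powers of two and only $m\le CS_i$ contribute, so
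\be\label{choice}
\sum_ma(m,i)\le C\,S_i\,a(m_i,i)/m_i .
\ee

Read the infinite word which defines $X$ from its beginning, and treat the levels in decreasing order. For level $i$, read on until the prefix $o$ has $\ell(o)\ge k-S_i-3W_i$. Then use the following letters for $n_i=\lfloor cS_i/(\eta m_i)\rfloor$ successive trials of size $m_i$. A trial succeeds if $u$ belongs to a cluster of level $i$. For small $c$, the prefix preceding each of these trials satisfies
\be\label{range}
k-S_i-3W_i\le\ell(o)\le k-S_i-2W_i .
\ee
These ranges are disjoint for different $i$, because $(1+2\eta)(1+\eta)>1+3\eta$. So the schedule can be carried out, and every trial uses fresh letters. By Eq.~(\ref{choice}),
\be
\sum_in_i\,a(m_i,i)\ge\frac c\eta\sum_m\sum_ia(m,i)\ge\frac c\eta\ln k .
\ee
The probability that all trials fail is therefore at most $k^{-c/\eta}$, and the exponent diverges as $j\to0$.

(vii) One success smooths the distribution at scale $e^{-k}$. Condition on the prefix $o$ which precedes the first successful trial, on its word $v$, and on the cluster containing $u$. Drop the index $i$, and note that $W\ge k^{1/21}$. The word $u$ is now distributed over the cluster, and the letters after $v$ are independent of it. Fix a member $u_0$ of the cluster, and write $\psi_u=\psi_{M_u}$ and $\psi_0=\psi_{u_0}$.

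Split the remaining letters into three words and a tail. Let $w_1$ be stopped at $10W$, let $w_2$ have the length of step (iv), and let $w_3$ be stopped at
\be
t=\lceil S-\ell(u_0vw_1w_2)\rceil .
\ee
Since $\ell(w_2)\le CW\ln(1/j)=o(S)$, we have $S/2\le t\le S$. The tail defines an independent point $Y$ with law $\nu$, and $X=g_{ouvw_1w_2w_3}(Y)$. Put
\be
y_0=g_{w_3}(0),\quad z_0=g_{vw_1}(0),\quad z_1=g_{vw_1w_2}(y_0),\quad \Lambda=e^{-S}g_o'(\psi_0(z_0)),\quad\omega=|\Lambda|e^k .
\ee
By Eq.~(\ref{range}), $ce^{2W}\le\omega\le Ce^{3W}$.

Let $X_n$ be the point defined by the letters after the $n$th, and let $\delta_1=\exp(-k^{1/30})$. Each $X_n$ has law $\nu$. By Eqs.~(\ref{frost}) and (\ref{laps}), outside an event of negligible probability no $X_n$ with $n\le k^6$ lies within $\delta_1$ of $z$, and no trial has $N(v)>1/\delta_1$. All our maps are 1-Lipschitz, so no subword ending at such a position $n$ has a kink within $\delta_1$ of $X_n$. This covers all words above. Moreover, $g_v(\Omega)$, $g_{w_1}(\Omega)$ and $g_{w_3}(\Omega)$ are much shorter than $\delta_1$.

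We may therefore replace $g_u$ by $\psi_u$ and linearize, using $|\kappa|\le1$ and Eq.~(\ref{close}):
\be\label{lin}
X=g_o(\psi_0(z_1))+\Lambda\,[\,\zeta+\lambda Y'+O(e^{-10W})],
\ee
where
\be
\zeta=e^S(\psi_u-\psi_0)(z_0),\qquad Y'=e^t(g_{w_3}(Y)-y_0),\qquad\lambda=e^{S-t}\psi_0'(z_0)\,g_{vw_1w_2}'(y_0).
\ee
Here $|\zeta|,|Y'|\le C$ and $|\lambda|\asymp1$. The error in Eq.~(\ref{lin}) is at most $e^{-k-6W}$. Replacing $X$ by the right side without its error term thus changes $\nu_k-\nu_{k-1}$ negligibly in $L^1$.

For fixed $w_1,w_2,w_3$, the variables $\zeta$ and $Y'$ are independent and bounded. Denote their characteristic functions by $\hat\zeta$ and $\hat Y'$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the squared $L^1$ norm of the conditional contribution to $\nu_k-\nu_{k-1}$ is at most
\be\label{four}
C\int|\hat\zeta(\xi)|^2\,|\hat Y'(\lambda\xi)|^2\min\{(\xi/\omega)^4,(\omega/\xi)^4\}\,d\xi .
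\ee
The range $|\xi|>\omega^2$ contributes $O(\omega^{-2})$.

For $|\xi|\le\omega^2$ we average over $w_2$ and $w_3$, on which $\zeta$ and $\omega$ do not depend. Fix the value of $t$ and the word $w_3$. Then $\ln|\lambda|$ is a constant minus $\ell_{vw_1w_2}(y_0)$, to which Eq.~(\ref{dil}) applies. As a function of $\ln|\lambda|$, the quantity $|\hat Y'(\lambda\xi)|^2$ is $Ce^{6W}$-Lipschitz. So the words $w_2$ which lead to this $t$ contribute to its mean at most
\be
e^{C\ln^2j}\Bigl(\frac1{|\xi|}\int_{|x|\le C\omega^2}|\hat Y'(x)|^2dx+e^{-14W}\Bigr).
\ee
By Plancherel's theorem and Eqs.~(\ref{change}) and (\ref{frost}) at scale $e^{-7W}$, the last integral is at most $CN(w_3)^2/j^2$. Summing Eq.~(\ref{laps}) over the possible lengths of $w_3$ gives $\E N(w_3)^2\le k^C$. After summation over $t$ we obtain $\E|\hat Y'(\lambda\xi)|^2\le e^{C\ln^2k}/|\xi|$. Up to a negligible term, the mean of Eq.~(\ref{four}) is thus at most $e^{C\ln^2k}$ times
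\be
\frac1{\pi\omega}\int\frac{|\hat\zeta(\xi)|^2}{1+\xi^2/\omega^2}\,d\xi=\E\,e^{-\omega|\zeta-\tilde\zeta|},
\ee
where $\tilde\zeta$ comes from an independent member of the cluster.

Finally we average over $w_1$. By Eq.~(\ref{coll}) we may assume that the two matrices have distance at least $e^{-S-W}$. Since $jm=o(W)$, Eq.~(\ref{far}) gives $\omega|\zeta-\tilde\zeta|\ge e^{W/2}$, unless $z_0$ lies in one of two intervals of length $e^{-W/5}$. Since $\ell(v)=o(W)$, their preimage under $g_v$ consists of at most $2N(v)$ intervals of length at most $e^{-W/10}$. The point $g_{w_1}(0)$ is within $Ce^{-10W}$ of a point with law $\nu$. By Eq.~(\ref{frost}) it falls into this preimage with probability at most $Cj^{-1}\delta_1^{-1}e^{-W/20}$, which is negligible. Altogether $\|\nu_k-\nu_{k-1}\|_1\le2k^{-c/\eta}+\exp(-k^c)$, and Eq.~(\ref{l1}) follows.

(viii) It remains to turn these $L^1$ bounds into Eq.~(\ref{ind}). Set $\vartheta_k=(2-1/k)/j$. For $2\le k\le K$, let $G_k$ be the set of points $y$ for which $k$ is the first positive index with $\nu_k(y)>\vartheta_k$. The index $1$ cannot occur, since $\nu_1\le e$. Write $B_y$ for the interval of radius $3e^{-k}$ around $y$. Because $\nu_{k-2}(y)\le2/j$,
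\be\label{ball}
\nu(B_y)\le Ce^{-k}/j\qquad(y\in G_k).
\ee
Let $\varepsilon_k$ be the $\nu$-measure of the $2e^{-k}$-neighborhood of $G_k$. This neighborhood is covered, with bounded overlap, by the intervals $B_y$ around a maximal $e^{-k}$-separated subset of $G_k$.

If $k\le k_0$, Eq.~(\ref{coarse}) shows that $\nu''_k(y)>1/2j$ on $G_k$. Hence $\nu''(B_y)\ge\nu'(B_y)$, and $\varepsilon_k\le C\exp(-j^{-1/11})$.

If $k>k_0$, then $\nu_k-\nu_{k-1}\ge1/(jk^2)$ on $G_k$. Within distance $e^{-k}$ of $G_k$ both functions are $Ce^k/j$-Lipschitz, again because $\nu_{k-2}\le2/j$ on $G_k$. Each point of the separated set therefore contributes at least $ce^{-k}/(jk^4)$ to $\|\nu_k-\nu_{k-1}\|_1$. Eqs.~(\ref{l1}) and (\ref{ball}) give $\varepsilon_k\le Ck^{4-\gamma}$.

Now write $\nu=\E\,g_w\nu$, with $w$ stopped at $k+C$, so that $g_w(\Omega)$ is shorter than $e^{-k}$. For $y\in G_k$, the value $(g_w\nu)_K(y)$ vanishes unless $g_w(\Omega)$ lies within $2e^{-k}$ of $y$. By Eq.~(\ref{ball}) this has probability at most $Ce^{-k}/j$. Let $\mathcal V$ be the event that it happens for some $y\in G_k$, so that $\Prob(\mathcal V)\le\varepsilon_k$. Jensen's inequality and Eq.~(\ref{change}) give
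\be
\int_{G_k}\nu_K^\beta\le(Ce^{-k}/j)^{\beta-1}\,\E\bigl[1_{\mathcal V}\|(g_w\nu)_K\|_\beta^\beta\bigr]\le Cj^{1-\beta}\,\E\bigl[1_{\mathcal V}N(w)^\beta\bigr]\,\|\nu_K\|_\beta^\beta .
\ee
Summing Eq.~(\ref{laps}) over the possible lengths gives $\E N(w)^{2\beta}\le Ck/j^2$. Outside the sets $G_k$ we have $\nu_K\le2/j$. Hence, by the Cauchy--Schwarz inequality,
\be
\|\nu_K\|_\beta^\beta\le(2/j)^{\beta-1}+Cj^{-\beta}\sum_{k\le K}(k\varepsilon_k)^{1/2}\,\|\nu_K\|_\beta^\beta .
\ee
Take $\gamma=8\beta+10$, and recall that $1/j\le k^4$ for $k>k_0$. The coefficient of $\|\nu_K\|_\beta^\beta$ on the right is then $o(1)$, uniformly in $K$. The norm is finite, so $\|\nu_K\|_\beta^\beta\le2(2/j)^{\beta-1}$, which implies Eq.~(\ref{ind}). The functions $\nu_K$ are thus bounded in $L^\beta$ and converge weakly to $\nu$, and the proof is complete.

Unreliable synapses alone, therefore, do not make spike intervals fractal. A finite coupling is needed before the covering, entropy or correlation dimension departs from one. Our constants are not explicit, so the proof does not locate the critical couplings beyond the bound (\ref{upper}). Since $J_0$ depends on $\beta$, it also leaves open whether the density is bounded at weak coupling. For a pair of cells which this model describes, it predicts that weakening the synapses removes the fractal structure while the neurons are still coupled.

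\begin{thebibliography}{99}
\bibitem{allen} C. Allen and C. F. Stevens, Proc. Natl. Acad. Sci. USA \textbf{91}, 10380 (1994).
\bibitem{kk} J. Kestler and W. Kinzel, arXiv:cond-mat/0602275 (2006).
\bibitem{mirollo} R. E. Mirollo and S. H. Strogatz, SIAM J. Appl. Math. \textbf{50}, 1645 (1990).
\bibitem{erdos} P. Erd\H{o}s, Amer. J. Math. \textbf{61}, 974 (1939).
\bibitem{hs} M. Hochman and B. Solomyak, Invent. Math. \textbf{210}, 815 (2017).
\bibitem{bourgain} J. Bourgain, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2050 (Springer, 2012), p.~133.
\bibitem{kittle} S. Kittle, Proc. Lond. Math. Soc. \textbf{131}, e70072 (2025).
\bibitem{usuki} S. Usuki, arXiv:2501.13729 (2025).
\bibitem{ps} J. Paik and Y. Shmalo, arXiv:2612.37168 (2026).
\bibitem{openai} OpenAI, \emph{The entropy-rate dimension formula for self-similar measures on the line}, preprint, github.com/openai/math (2026).
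\bibitem{overlaps} S. Kittle and C. Kogler, arXiv:2610.10511 (2026).
\bibitem{dolgopyat} D. Dolgopyat, Ann. of Math. \textbf{147}, 357 (1998).
\bibitem{breuillard} E. Breuillard, \emph{A strong Tits alternative}, arXiv:0804.1395 (2008), Theorem 1.1 and its corollaries.
\bibitem{gehring} F. W. Gehring, Acta Math. \textbf{130}, 265 (1973).
\bibitem{lp} S. Kittle and C. Kogler, arXiv:2611.17277 (2026).
\bibitem{wolf} J. A. Wolf, J. Differential Geom. \textbf{2}, 421 (1968).
\bibitem{esseen} C. G. Esseen, Z. Wahrsch. Verw. Gebiete \textbf{9}, 290 (1968).
\bibitem{kps} T. Krick, L. M. Pardo, and M. Sombra, Duke Math. J. \textbf{109}, 521 (2001), Theorem 1.
\end{thebibliography}

\end{document}
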